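\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{urn}{Urn}

\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newcommand{\rf}[2]{{#1}^{\overline{#2}}}
\newcommand{\Stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\law}{\stackrel{\mathcal{L}}{=}}
\newcommand{\mlaw}{\xrightarrow{\mathcal{L},\,m}}
\DeclareMathOperator{\MPo}{MPo}

\title[The mixed Poisson limit theorem]{On a short proof of the mixed Poisson limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuba and Panholzer showed that random variables with factorial moments asymptotic to $\lambda_n^s\E(X^s)$ have a mixed Poisson limit if $\lambda_n$ converges, and tend to $X$ after scaling if $\lambda_n\to\infty$, provided that $X$ satisfies Carleman's condition. We prove this theorem under the same hypotheses in a few lines. Its one difficult step, the passage of Carleman's condition to the Poisson mixture, is reduced to the inequality $\|Y\|_s\le\rho\|X\|_s+s$ for $Y\law\MPo(\rho X)$. We also give short elementary proofs of their applications to the Chinese restaurant process, triangular urns, Cayley-trees, parking functions, bridges and random mappings.
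\end{abstract}

\maketitle

\section{Introduction}
Powers are expressed through the falling factorials $\ff{x}{k}=x(x-1)\cdots(x-k+1)$ by means of the Stirling numbers of the second kind:
\begin{equation}\label{eq:stirling}
x^s=\sum_{k=0}^{s}\Stir{s}{k}\ff{x}{k},\qquad \Stir{s}{s}=1.
\end{equation}
This identity is the right tool when $s$ is fixed. Uniqueness in the moment problem concerns $s\to\infty$, and there it is easier to use the inequalities
\begin{equation}\label{eq:pointwise}
\big(\ff{y}{s}\big)^{1/s}\le y\le\big(\ff{y}{s}\big)^{1/s}+s,\qquad y\in\N_0,\ s\in\N.
\end{equation}
They hold because $\ff{y}{s}$ is zero for $y<s$, and is otherwise a product of $s$ numbers between $y-s$ and $y$. We derive the limit theorem for factorial moments of mixed Poisson type from \eqref{eq:stirling} and \eqref{eq:pointwise}.

\subsection{Motivation}
The central result of Kuba and Panholzer~\cite{KP} is the limit theorem announced in their abstract and stated as their Lemma~2; it is Theorem~\ref{thm:main} below. All the mixed Poisson limit laws of that article are deduced from it. Banderier, Kuba and Wallner~\cite{BKW} gave a multivariate version and treated critical composition schemes, and Kuba~\cite{Kuba} refined its last assertion.

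The difficulty lies in showing that the mixed Poisson limit is determined by its moments. The only earlier proof known to us under Carleman's condition alone is that of \cite[Lemma~1]{KP}, for whose approach the authors thank Janson. It bounds a power moment by the factorial moment of the same order, an idea which we keep. It then shows that a series $\sum_s\min\{1/s,m_s\}$ diverges, by splitting $\N$ into two sets, decomposing one of them into intervals, and distinguishing cases according to the number and the lengths of these intervals.

Our proof needs no auxiliary series and no such decomposition. By \eqref{eq:pointwise} the $L^s$-norms of the mixture and of the scaled mixing variable differ by at most $s$. If the mixture violates Carleman's condition, then this difference is negligible, and the mixing variable violates it too.

The proof is complete at the end of Section~\ref{sec:main}. The later sections shorten the moment computations behind Theorems~1--7 of~\cite{KP} as well. They use no differential equations, singularity analysis or hypergeometric summation.

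\subsection{Notation and terminology}
We write $\rf{x}{s}=x(x+1)\cdots(x+s-1)$ and $\|X\|_s=(\E|X|^s)^{1/s}$. The coefficient of $z^n$ in $f(z)$ is $[z^n]f(z)$. The symbol $\mlaw$ stands for convergence in distribution together with convergence of all positive integer moments. A random variable $X$ with finite moments satisfies \emph{Carleman's condition} if
\[
\sum_{s\ge1}\frac1{\|X\|_{2s}}=\infty,
\]
where $1/0=\infty$. Like~\cite{KP}, we use the classical \emph{method of moments}, that is, Carleman's uniqueness theorem \cite[Theorem~2.2]{Schm} combined with the theorem of Fr\'echet and Shohat~\cite{FS}: if $V$ satisfies Carleman's condition and $\E(V_n^s)\to\E(V^s)$ for all $s\in\N$, then $V_n\mlaw V$. No result of~\cite{KP} is assumed.

\subsection{Plan of the paper}
Section~\ref{sec:main} contains the limit theorem. It is applied to the Chinese restaurant process in Section~\ref{sec:crp}, to urns in Section~\ref{sec:urn}, and to five models with a Rayleigh mixing distribution in Section~\ref{sec:ray}. Section~\ref{sec:out} weakens the hypothesis for non-negative variables.

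\section{Moment sequences and mixed Poisson distributions}\label{sec:main}
\subsection{Properties of mixed Poisson distributions}
\begin{defi}
For a random variable $X\ge0$ and a number $\rho\ge0$, we write $Y\law\MPo(\rho X)$ if $Y$ is distributed like a variable which, given $X$, is Poisson with mean $\rho X$.
\end{defi}

A Poisson variable with mean $x$ has factorial moments $\sum_{\ell\ge s}e^{-x}x^\ell/(\ell-s)!=x^s$. Hence
\begin{equation}\label{eq:fact}
\E(\ff{Y}{s})=\rho^s\,\E(X^s).
\end{equation}

\begin{lemma}[Transfer of Carleman's condition]\label{lem:transfer}
Let $X\ge0$ have finite moments and let $\rho>0$. Then $Y\law\MPo(\rho X)$ satisfies Carleman's condition exactly when $X$ does.
\end{lemma}

\begin{proof}
Put $y=Y$ in \eqref{eq:pointwise} and take $L^s$-norms. The triangle inequality and \eqref{eq:fact} give
\begin{equation}\label{eq:norms}
\rho\|X\|_s\le\|Y\|_s\le\rho\|X\|_s+s.
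\end{equation}
By the left inequality, the condition passes from $Y$ to $X$. Now suppose that it fails for $Y$. The numbers $b_s=1/\|Y\|_{2s}$ are non-increasing and summable, so $sb_s\le2\sum_{k\ge s/2}b_k\to0$. For all large $s$ we thus have $2s\le\frac12\|Y\|_{2s}$, and the right inequality yields $1/\|X\|_{2s}\le2\rho b_s$. So the condition fails for $X$.
\end{proof}

\begin{remark}
The step $sb_s\to0$ is Olivier's observation on monotone series~\cite{Olivier}. For constant $X$, a sharper upper bound than \eqref{eq:norms} is due to Ahle~\cite{Ahle}.
\end{remark}

\subsection{The method of moments and the limit theorem}
\begin{theorem}[Kuba and Panholzer]\label{thm:main}
Let $X$ satisfy Carleman's condition and put $\mu_s=\E(X^s)$. Let $X_n$ be real random variables and $\lambda_n$ positive numbers such that, for each $s\ge1$,
\[
\E(\ff{X_n}{s})=\lambda_n^s\big(\mu_s+o(1)\big),\qquad n\to\infty.
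\]
\begin{itemize}
\item[(i)] If $\lambda_n\to\infty$, then $X_n/\lambda_n\mlaw X$.
\item[(ii)] If $\lambda_n\to\rho\in[0,\infty)$, then $X_n\mlaw Y_\rho$, where $Y_\rho\law\MPo(\rho X)$.
\end{itemize}
In addition, $Y_\rho/\rho\mlaw X$ as $\rho\to\infty$.
\end{theorem}

\begin{remark}
As in~\cite{KP}, the assertions about $Y_\rho$ presuppose $X\ge0$, which is part of the definition of $\MPo(\rho X)$. The $X_n$ need not be integer-valued or non-negative. The use of \eqref{eq:stirling} below is the standard one, also made in~\cite{KP}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:stirling},
\begin{equation}\label{eq:power}
\E(X_n^s)=\sum_{k=1}^{s}\Stir{s}{k}\lambda_n^k\big(\mu_k+o(1)\big).
\end{equation}
In case (i), this sum divided by $\lambda_n^s$ tends to $\mu_s$. In case (ii), it tends to $\E(Y_\rho^s)$ by \eqref{eq:stirling} and \eqref{eq:fact}, and $Y_\rho$ satisfies Carleman's condition by Lemma~\ref{lem:transfer} (trivially if $\rho=0$). The method of moments gives both claims. By \eqref{eq:fact}, the last assertion is case (i) for $X_n=Y_{\lambda_n}$ and an arbitrary sequence $\lambda_n\to\infty$.
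\end{proof}

\section{Table sizes in the Chinese restaurant process}\label{sec:crp}
Fix $0<a<1$ and $\theta>-a$. The first customer opens a table. When $m$ customers occupy $k$ tables, the next one joins a given table of size $\ell$ with probability $(\ell-a)/(m+\theta)$, and opens a new table with probability $(\theta+ka)/(m+\theta)$; see Pitman~\cite{Pitman}. Let $S_{n,j}$ be the number of tables of size $j$ after $n$ arrivals. Its exact factorial moments are due to Yamato and Sibuya~\cite{YS}. We rederive them in order to obtain \cite[Theorem~1]{KP}.

\begin{coroll}
Put
\[
\lambda_{n,j}=\frac{a\,\rf{(1-a)}{j-1}}{j!}\,n^a,\qquad
\mu_s=\frac{\rf{(1+\theta/a)}{s}\,\Gamma(\theta+1)}{\Gamma(\theta+sa+1)}.
\]
Then $\E(\ff{S_{n,j}}{s})\sim\lambda_{n,j}^s\mu_s$ for $j=o(n)$. The $\mu_s$ are the moments of a variable $Z\ge0$, unique in law, and for any $j=j(n)$:
\begin{itemize}
\item[(i)] if $\lambda_{n,j}\to\infty$, then $S_{n,j}/\lambda_{n,j}\mlaw Z$;
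\item[(ii)] if $\lambda_{n,j}\to\rho\in(0,\infty)$, then $S_{n,j}\mlaw\MPo(\rho Z)$.
\end{itemize}
\end{coroll}

\begin{proof}
Multiplying the seating probabilities shows that the probability of a partition of the customers depends only on its block sizes. So all $\ff{n}{js}/j!^s$ sequences of $s$ disjoint $j$-sets are equally likely to consist of complete tables. Consider a sequence made up of the first $js$ customers. Once they are seated as prescribed, customer $m+1$ avoids their tables with probability $(m-js+\theta+sa)/(m+\theta)$, as long as nobody has joined them. For $js\le n$ we obtain
\begin{align*}
\E(\ff{S_{n,j}}{s})
&=\frac{\ff{n}{js}}{j!^s}\cdot
\frac{\big(\rf{(1-a)}{j-1}\big)^s\,\rf{(\theta+sa)}{n-js}\,\prod_{i=1}^{s-1}(\theta+ia)}{\rf{(\theta+1)}{n-1}}\\
&=\lambda_{n,j}^s\mu_s\cdot
\frac{\Gamma(n+1)\,\Gamma(n-js+\theta+sa)}{n^{sa}\,\Gamma(n+\theta)\,\Gamma(n-js+1)}.
\end{align*}
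The last fraction tends to $1$ for $j=o(n)$, because $\Gamma(x+t)\sim x^t\Gamma(x)$ as $x\to\infty$.

By \eqref{eq:power}, the moments of $S_{n,1}/\lambda_{n,1}$ tend to the $\mu_s$. By tightness and uniform integrability, a subsequence converges to some $Z\ge0$ with these moments. Carleman's condition holds since $\mu_s^{1/s}=\Oh(s^{1-a})$. Finally $\lambda_{n,j}=\Oh(n^aj^{-1-a})$, so $j=o(n)$ in (i) and (ii), and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
As observed in~\cite{KP}, this also describes the branches at the root of a generalized plane recursive tree with $n+1$ nodes. There a node of outdegree $d$ attracts the next node with weight $d+\alpha$, or $d+\beta$ if it is the root. A branch of size $\ell$ has total weight $(\alpha+1)\ell-1$. Division by $\alpha+1$ gives the seating rule with $a=1/(\alpha+1)$ and $\theta=\beta/(\alpha+1)$.
\end{remark}

\section{Triangular urn models}\label{sec:urn}
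\begin{urn}
Fix $\alpha,\beta,w_0\in\N$ and put $\gamma=\alpha+\beta$. Start with $w_0$ white and $b_0$ black balls, and draw uniformly with replacement. A white draw adds $\alpha$ white and $\beta$ black balls, and a black draw adds $\gamma$ black balls.
\end{urn}

Let $W_n$ be the number of white balls after $n$ draws, and put
\[
r=\frac{w_0}{\alpha},\qquad D_n=\frac{W_n}{\alpha}-r,\qquad p_k=\frac{\alpha}{w_0+b_0+k\gamma}.
\]
Given the past, $D_{k+1}$ equals $D_k+1$ with probability $p_k(r+D_k)$, and $D_k$ otherwise. The next result is \cite[Theorem~2]{KP}. We obtain the exact formula as is done there. For the asymptotics we replace alternating sums by a union bound.

\begin{coroll}
We have $\E\big(\rf{(W_n/\alpha)}{s}\big)=\rf{r}{s}\prod_{k=0}^{n-1}(1+sp_k)$. Let $\min\{n,b_0\}\to\infty$ and $\lambda=(1+n\gamma/b_0)^{\alpha/\gamma}-1$. Then $\E(\ff{D_n}{s})\sim\lambda^s\,\rf{r}{s}$, and with $X\law\mathrm{Gamma}(r,1)$:
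\begin{itemize}
\item[(i)] if $\lambda\to\infty$, then $D_n/\lambda\mlaw X$;
\item[(ii)] if $\lambda\to\rho\in[0,\infty)$, then $D_n\mlaw\MPo(\rho X)$.
\end{itemize}
\end{coroll}

\begin{proof}
Since $x\big(\rf{(x+1)}{s}-\rf{x}{s}\big)=s\,\rf{x}{s}$, draw $k+1$ multiplies $\E\big(\rf{(r+D_k)}{s}\big)$ by $1+sp_k$. This is the exact formula. In the same way, the identity
\[
(r+x)\big(\ff{(x+1)}{s}-\ff{x}{s}\big)=s\,\ff{x}{s}+s(r+s-1)\,\ff{x}{s-1}
\]
shows that $v_s(k)=\E(\ff{D_k}{s})/\rf{r}{s}$ satisfies, for $s\ge1$,
\[
v_s(k+1)=(1+sp_k)v_s(k)+sp_kv_{s-1}(k),\qquad v_s(0)=0,\quad v_0(k)=1.
\]
Give a set $A\subseteq\{0,\dots,n-1\}$ the weight $\prod_{k\in A}p_k$, and a tuple of sets the product of their weights. Then $v_s(n)$ is the total weight of all $s$-tuples of \emph{disjoint non-empty} sets. Indeed, this total obeys the same recurrence: a new element is unused, or enlarges one of the $s$ sets, or forms one of them by itself.

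Without disjointness the total would be $\Lambda^s$, where $\Lambda=\prod_{k<n}(1+p_k)-1$. The sets containing $k$ weigh at most $p_k(1+\Lambda)$ together. Summing over a shared element and a pair of sets sharing it gives
\[
0\le1-\frac{v_s(n)}{\Lambda^s}\le\binom s2\Big(1+\frac1\Lambda\Big)^2\sigma,\qquad\sigma=\sum_{k<n}p_k^2.
\]

Let $\tau=\sum_{k<n}p_k\le\Lambda$. We have $p_0\to0$ and $\tau/p_0\ge\sum_{k<n}(1+k\gamma)^{-1}\to\infty$, so $\varepsilon=p_0(1+1/\Lambda)\to0$. Clearly $\sigma\le p_0\Lambda$, and $\sigma=\Oh(p_0)$ by comparison with an integral. Hence $v_s(n)=\Lambda^s(1+\Oh(\varepsilon))$. Furthermore
\[
\log(1+\lambda)=\int_0^n\frac{\alpha\,dx}{b_0+\gamma x}=\tau+\Oh(p_0),\qquad\log(1+\Lambda)=\tau+\Oh(\sigma),
\]
so $\lambda=\Lambda(1+\Oh(\varepsilon))$. Thus $v_s(n)\sim\lambda^s$. As $\E(X^s)=\rf{r}{s}$ and $\|X\|_s\le r+s$, Theorem~\ref{thm:main} applies.
\end{proof}

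\section{Mixed Poisson-Rayleigh laws}\label{sec:ray}
In this section $X$ has the Rayleigh density $xe^{-x^2/2}$, $x\ge0$. Its moments $\mu_s=2^{s/2}\Gamma(s/2+1)$ satisfy Carleman's condition. We call $\N_0$-valued variables $X_{n,j}$ \emph{of Rayleigh type with scale $\lambda_{n,j}$} if for each $s\ge1$ there is a constant $K_s$ with
\begin{equation}\label{eq:type}
\E(\ff{X_{n,j}}{s})\le K_s\lambda_{n,j}^s\ \text{ for all }n,j,\qquad
\E(\ff{X_{n,j}}{s})\sim\mu_s\lambda_{n,j}^s\ \text{ for }j=o(n).
\end{equation}
All scales below are $\Oh(n^{1/2}j^{-3/2})$. For such scales and any $j=j(n)$, property \eqref{eq:type} implies:
\begin{itemize}
\item[(i)] if $\lambda_{n,j}\to\infty$, then $X_{n,j}/\lambda_{n,j}\mlaw X$;
\item[(ii)] if $\lambda_{n,j}\to\rho\in[0,\infty)$, then $X_{n,j}\mlaw\MPo(\rho X)$.
\end{itemize}
Indeed, a non-zero limit forces $j=\Oh(n^{1/3})$, so Theorem~\ref{thm:main} applies. For $\rho=0$, all moments tend to zero by the bound in \eqref{eq:type}.

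\subsection{Parts of a given size in random compositions}
Given positive weights $h_1,h_2,\dots$, a \emph{random $h$-composition} of $n$ equals $(n_1,\dots,n_k)$, where $n_1+\dots+n_k=n$, with probability $h_{n_1}\cdots h_{n_k}/u_n$. Here $u_n$ is the normalizing constant, and $u_0=1$. This is the sequence case of the schemes that are treated by singularity analysis in~\cite{BKW}.

\begin{prop}\label{prop:comp}
If $u_n\sim c/\sqrt{2\pi n}$ with $c>0$, then the number $N_{n,j}$ of parts equal to $j$ is of Rayleigh type with scale $c\,h_j\sqrt n$.
\end{prop}

\begin{proof}
Let $U(z)=\sum_{n\ge0}u_nz^n$. Deleting $s$ marked parts leaves $s+1$ arbitrary, possibly empty, compositions. Therefore
\[
\E(\ff{N_{n,j}}{s})=\frac{s!\,h_j^s}{u_n}\,[z^{n-js}]U(z)^{s+1}.
\]
By induction on $s$,
\[
[z^m]U(z)^{s+1}\sim\Big(\frac c{\sqrt2}\Big)^{s+1}\frac{m^{(s-1)/2}}{\Gamma(\frac{s+1}2)},\qquad m\to\infty.
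\]
Indeed, the coefficient of $U^s\cdot U$ is asymptotically a rescaled Riemann sum for the beta integral $\int_0^1x^{s/2-1}(1-x)^{-1/2}dx$, and the indices within $\eta m$ of either end make a relative contribution $\Oh(\sqrt\eta)$. For $s\ge1$ and $m\le n$ the coefficient is thus $\Oh(n^{(s-1)/2})$, which gives the bound in \eqref{eq:type}. The asymptotic formula follows from the duplication formula $s!\sqrt\pi=2^s\,\Gamma(\frac{s+1}2)\Gamma(\frac s2+1)$.
\end{proof}

\subsection{Record-subtrees, random mappings and bridges}
A random Cayley-tree of size $n$ is uniform among the $n^{n-1}$ rooted trees on $n$ given labels. A node is a \emph{record} if its label is smaller than those of all its proper ancestors. Deleting the edge above each non-root record splits the tree into \emph{record-subtrees}. Put
\[
t_j=\frac{j^{j-1}}{j!\,e^j}.
\]
The following are Theorems~3, 7 and~6 of~\cite{KP}. In part (a), the link between records and cuts is Janson's~\cite{Janson}, and the product law of the sizes is contained in a theorem of Addario-Berry, Broutin and Holmgren~\cite{ABH}.

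\begin{coroll}\label{cor:ray}
The following variables are of Rayleigh type:
\begin{itemize}
\item[(a)] the number $R_{n,j}$ of record-subtrees of size $j$ in a random Cayley-tree of size $n$, with scale $t_j\sqrt n$;
\item[(b)] the number of trees of size $j$ rooted at the cyclic points of a uniform mapping of $\{1,\dots,n\}$ to itself, with scale $t_j\sqrt n$;
\item[(c)] the number of excursions of length $2j$ in a uniform $\pm1$ bridge of length $2n$, with scale $\frac{2\sqrt{2n}}{j\,4^j}\binom{2j-2}{j-1}$.
\end{itemize}
\end{coroll}

\begin{proof}
(a) Repeatedly remove the remaining node of smallest label together with its descendants. The pieces removed are the record-subtrees. An independent uniform relabelling preserves the law of the tree, so we may equally well choose a uniform remaining node at each step.

Consider the $m^m$ pairs formed by a tree of size $m$ and one of its nodes. A prescribed tree on $k$ of the labels, $1\le k<m$, is left over by exactly $k(m-k)^{m-k-1}$ pairs. So the remaining tree is again uniform given its labels. With $u_m=m^me^{-m}/m!$, it has size $k$ with probability
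\begin{equation}\label{eq:step}
\binom mk\frac{k^k(m-k)^{m-k-1}}{m^m}=\frac{u_k\,t_{m-k}}{u_m}.
\end{equation}
For $k=0$ the right side equals $1/m$, which is also correct. The product of these probabilities telescopes. Hence the successive sizes form a random $t$-composition, with normalizing constant $u_n\sim1/\sqrt{2\pi n}$, and Proposition~\ref{prop:comp} applies.

(b) A mapping is a set of rooted trees together with a permutation of their roots, and there are as many permutations as orderings. The tree sizes, in uniformly random order, therefore equal $(n_1,\dots,n_k)$ with probability
\[
\frac1{n^n}\binom{n}{n_1,\dots,n_k}\prod_in_i^{n_i-1}=\frac{t_{n_1}\cdots t_{n_k}}{u_n}.
\]

(c) A bridge is a sequence of excursions, of which there are $\frac2j\binom{2j-2}{j-1}$ of length $2j$. Take $h_j$ to be $4^{-j}$ times this number. The normalizing constant is then $4^{-n}\binom{2n}n\sim1/\sqrt{\pi n}$, so $c=\sqrt2$.
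\end{proof}

\subsection{Edge-cutting in Cayley-trees}
Following Meir and Moon~\cite{MM}, delete a uniform edge of a random Cayley-tree of size $n$, discard the part without the root, and repeat until the root is isolated. Let $C_{n,j}$ count the discarded parts of size $j$. We deduce \cite[Theorem~4]{KP} directly from the node version. A comparison of this kind was suggested in~\cite{KP}; for the total number of cuts, one was made by Janson~\cite{Janson}.

\begin{coroll}\label{cor:edge}
The variables $C_{n,j}$ are of Rayleigh type with scale $t_j\sqrt n$.
\end{coroll}

\begin{proof}
Choosing a uniform non-root node is the same as choosing a uniform edge. So we may run the node procedure until it selects the root, and then continue by cutting edges of the last piece. Let $L=L_n$ be the size of that piece. By the proof of Corollary~\ref{cor:ray}(a), $\P\{L=\ell\}=t_\ell u_{n-\ell}/u_n$. Given $L=\ell$, the earlier sizes form a random $t$-composition of $n-\ell$. Given all the sizes, the last piece is a uniform tree, because the chance of selecting the root does not depend on the shape. Hence
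\begin{equation}\label{eq:split}
C_{n,j}\law R_{n-L,j}+C_{L,j},
\end{equation}
where $R_{0,j}=0$ and the summands are independent given $L$. For fixed $\eta>0$,
\[
\P\{L>\eta n\}\le\frac{\max_{\ell>\eta n}t_\ell}{u_n}\sum_{k<n}u_k=\Oh(n^{-1/2}).
\]
So $\delta_n=\E\sqrt{L/n}\to0$. Since $\delta_n<1$ for every $n\ge2$, also $\delta=\sup_{n\ge2}\delta_n<1$.

Put $r_s(n)=\E(\ff{R_{n,j}}{s})/t_j^s$ and $c_s(n)=\E(\ff{C_{n,j}}{s})/t_j^s$. We know that $r_0=1$ and $r_s(n)\le K_sn^{s/2}$. The binomial theorem for falling factorials turns \eqref{eq:split} into
\begin{equation}\label{eq:rec}
c_s(n)=\E\,r_s(n-L)+\sum_{i=1}^s\binom si\,\E\big(c_i(L)\,r_{s-i}(n-L)\big).
\end{equation}

We claim that $c_s(n)\le M_sn^{s/2}$, with $M_s$ independent of $n$ and $j$. Assume this for all orders below $s$. Fix $j$ and $m$, and let $M=\max_{1\le n\le m}c_s(n)/n^{s/2}$. For $2\le n\le m$, the term $i=s$ of \eqref{eq:rec} is at most $\delta Mn^{s/2}$. The other terms total at most $An^{s/2}$, with $A$ depending only on $s$. As $c_s(1)=0$, we get $M\le A+\delta M$, and the claim holds with $M_s=A/(1-\delta)$.

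By the claim, the sum over $i$ in \eqref{eq:rec} is $\Oh(\delta_nn^{s/2})$. If $j=o(n)$, then $r_s(n-L)/n^{s/2}$ is bounded and tends to $\mu_s$ in probability, by Corollary~\ref{cor:ray}(a). Thus $c_s(n)\sim\mu_sn^{s/2}$.
\end{proof}

\begin{remark}\label{rem:total}
The same argument covers $C_n=\sum_jC_{n,j}$. If parts of any size may be marked, the proof of Proposition~\ref{prop:comp} gives
\[
\E(\ff{R_n}{s})=\frac{s!}{u_n}[z^n](U-1)^sU\sim\mu_sn^{s/2},\qquad R_n=\sum_jR_{n,j}.
\]
The preceding proof, with the divisor $t_j^s$ omitted, transfers this to $C_n$. Theorem~\ref{thm:main}(i) then gives the known limit $C_n/\sqrt n\mlaw X$; see~\cite{Janson,Pan}.
\end{remark}

\subsection{Parking functions and growth of the initial cluster}
Each of $n$ drivers in turn takes the first free space, among $1,\dots,n$, at or after a preferred one. The list of preferences is a \emph{parking function} if everybody parks. There are $P_n=(n+1)^{n-1}$ of these~\cite{KW}. The \emph{initial cluster} is the maximal run of occupied spaces starting at space~$1$. We obtain \cite[Theorem~5]{KP} from the classical decomposition at the last driver; see for instance~\cite{FPV}.

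\begin{coroll}
For a uniform parking function of size $n$, the positive increments of the initial cluster, read backwards in time, are distributed as the successive sizes discarded in edge-cutting a random Cayley-tree of size $n+1$. Hence the number of increments equal to $j$ is of Rayleigh type with scale $t_j\sqrt n$, and the number of all increments, divided by $\sqrt n$, tends to $X$ in distribution.
\end{coroll}

\begin{proof}
Suppose that the last driver parks at space $k$, so that the last increment is $n+1-k$. This driver has $k$ possible preferences. The others form arbitrary parking functions on the $k-1$ spaces to the left and the $n-k$ spaces to the right, interleaved arbitrarily. The event therefore has probability
\[
\binom{n-1}{k-1}\frac{k\,P_{k-1}P_{n-k}}{P_n}=\frac{n+1}{n}\cdot\frac{u_k\,t_{n+1-k}}{u_{n+1}},\qquad1\le k\le n.
\]
This is \eqref{eq:step} for $m=n+1$, conditioned on $k\ne0$, which is the law of one edge cut. The earlier increments are those of the left parking function, which is uniform of size $k-1$. Induction gives the first assertion. Corollary~\ref{cor:edge} and Remark~\ref{rem:total} give the rest.
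\end{proof}

\begin{remark}
The identity is printed in~\cite{KP} with a tree of size $n$. The size should be $n+1$, as the case $n=1$ and the bijection given there both show. The limit laws are unaffected.
\end{remark}

\section{Outlook and extensions}\label{sec:out}
Carleman's theorem has a version for the half-line \cite[Chapter~4]{SchmBook}: if $X\ge0$ and $\sum_s\|X\|_s^{-1/2}=\infty$, then no other law on $[0,\infty)$ has the moments of $X$. This weaker condition also passes to $Y\law\MPo(\rho X)$. Indeed, if $\sum_s\|Y\|_s^{-1/2}$ converges, then monotonicity gives $s^2=o(\|Y\|_s)$, and \eqref{eq:norms} gives $\rho\|X\|_s\sim\|Y\|_s$.

If all $X_n$ are non-negative, so is every subsequential limit. Theorem~\ref{thm:main} therefore holds for such $X_n$ under the weaker condition, with the same proof. This covers the Weibull moments $\mu_s=\Gamma(1+\kappa s)$ with $1<\kappa\le2$, which arise for the diminishing urns of \cite[Section~3.2]{KP}. There $\|X\|_s$ has order $s^\kappa$, so only the half-line condition is satisfied.

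\end{document}
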